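# Ballistic transfer of quantum registers in spin chains: optimal boundary engineering for arbitrary initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform spin chain can carry a qubit at the speed of its fastest excitations once a few couplings near its ends are tuned. Here we determine how many tuned couplings are needed to carry a whole register. The first $m$ sites of a chain of length $N$ can be mirrored with error $\varepsilon$ by tuning $k=m+O(m^{1/4}L^{3/4}+L)$ static couplings at each end, where $L=\log(2m/\varepsilon)$. This number does not depend on $N$, and the transfer time is the time of flight plus $O(N^{1/3}k^{2/3})$. For $e^{-m^{1/5}}\le\varepsilon\le N^{-C}$ we prove that the excess $m^{1/4}L^{3/4}$ is also necessary at ballistic times. As a result, an XX chain transmits a register with arbitrarily small error at any temperature, and a critical Ising chain with boundary fields does so without any encoding.

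## 1 Introduction

Processors built from localized qubits need wires between their registers. Spin chains are natural candidates [1], because their own dynamics moves the information. Ideally such a wire is fast, is uniform except near its ends, needs no initialization, and carries many qubits at once. Existing schemes meet some of these requirements at the expense of the others.

A chain in which every coupling is engineered can act as a perfect mirror [2]. Bapat et al. [3] showed that a fully engineered Ising chain with boundary fields reverses an arbitrary many-qubit state. Kay [4] keeps the central third of the chain uniform. Assuming that the required couplings exist, he obtains an error exponentially small in $N$, and he asks whether control of $O(\sqrt N)$ eigenvalues would suffice. Blocks of qubits can be sent through a uniform chain by weak coupling, at perturbatively long times [5]. Two static impurities transfer one qubit with infidelity $\varepsilon$ in a time $O(N/\varepsilon)$ [6,7].

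The ballistic approach [8,9] stays close to the time of flight. With two tuned couplings per end, the one-qubit fidelity tends to $99.1\%$ as $N\to\infty$ [9]. Banchi [10] removed the dependence on temperature by adding the two-qubit encoding of [11] (see also [12]). The limiting fidelity is then $89.7\%$, and a third coupling was found numerically to keep it above $99\%$ up to $N=500$. Ref. [10] also treats the Ising chain, for initial states of definite parity, with an analytical prescription that fails at the critical field.

In this paper we show that temperature-independent ballistic transfer is possible with arbitrarily small error, for every register size and for arbitrarily long chains. For large registers the cost is asymptotically one tuned coupling per register site, and we find the exact order of the excess.

Several ingredients are borrowed. Fixing a spectrum through engineered extensions is the strategy of [4], and static resonator chains are used for pulse shaping in [13]. Turning a rational approximant into a short chain is standard in the theory of optimal grids [14]. Our approximant is of multipoint Padé type [15], with Newman's geometric clustering [16]. The polynomial estimates are related to those for Lanczos convergence [17] and for polynomials bounded on a grid [18].

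Section 2 sets up the problem. Section 3 constructs the couplings, and Section 4 proves the converse. Section 5 applies both results to XX and Ising chains in arbitrary states. Practical aspects and conclusions follow in Sections 6 and 7. The appendices contain the technical estimates.

## 2 Register transfer in quasi-free chains

We start from the XX Hamiltonian
$$H=\frac12\sum_{l=1}^{N-1}j_l\,(\sigma^x_l\sigma^x_{l+1}+\sigma^y_l\sigma^y_{l+1})+\frac12\sum_{l=1}^N h_l\,\sigma^z_l .\tag{1}$$
Its Jordan–Wigner fermions evolve as $c(t)=e^{-iAt}c$, where $A$ is tridiagonal with diagonal $h_l$ and off-diagonal $j_l>0$. Let $e_l$ be the site basis and $X$ the reflection.

We call the chain *$k$-engineered* if $XAX=A$ and its $n=N-2k$ central sites form a uniform wire, with unit couplings and no fields. The wire has dispersion $E=2\cos\theta$ and maximal group velocity 2, so the time of flight is about $N/2$. The register occupies the first $m$ sites, with projector $\Pi$. The figure of merit is the worst-case mirroring error
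$$\eta=\big\|(e^{-iAt}-e^{i\alpha}X)\,\Pi\big\|,\tag{2}$$
where $\alpha$ is a phase. Section 5 converts $\eta$ into a many-body error. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line, and $\asymp$ means equality up to such factors.

The eigenvalues of $A$ are simple. Each eigenvector has a parity $s=\pm1$ under $X$, and the parities alternate along the ordered spectrum [19].

Let $A_k$ be the block of the first $k$ sites. The wire sees this block only through
$$g(E)=j_k^2\,\langle e_k,(E-A_k)^{-1}e_k\rangle=\int\frac{d\mu(x)}{E-x}.\tag{3}$$
Conversely, any positive measure $\mu$ with $k$ atoms defines an end section, through the recurrence of its orthogonal polynomials. If $\mu$ is even, the fields vanish.

For $|E|<2$ define a continuous phase $\varphi(E)$ by $g=\cos\theta-\sin\theta\tan\varphi$. An eigenvector of parity $s$ has the form $\psi_{k+l}\propto e^{il\theta}+s\,e^{i(n+1-l)\theta}$ in the wire, and the value of this expression at $l=0$ represents $j_k\psi_k$. The end section imposes $j_k\psi_k=g(E)\psi_{k+1}$, to be read as $\psi_{k+1}=0$ at a pole of $g$. Hence $E$ is an eigenvalue of parity $s$ exactly when
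$$e^{2i\varphi(E)}=s\,e^{i(n-1)\theta}.\tag{4}$$

Finally, we introduce
$$\Phi(E)=Et-(n-1)\arcsin\frac E2,\qquad \Phi'(E)=t-\frac{n-1}{\sqrt{4-E^2}}.\tag{5}$$
The concave function $\Phi'$ is the time that a wave of energy $E$ has left after crossing the wire. The ideal phase is $\varphi_*=(\Phi+\pi k)/2$. Indeed, (4) gives, at every eigenvalue in $(-2,2)$,
$$\big|e^{-iEt}-(-i)^{N-1}s\big|=2\,|\sin(\varphi-\varphi_*)|.\tag{6}$$

## 3 Minimal engineering for a whole register

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Let $m\ge1$, $0<\varepsilon<1$, $L=\log(2m/\varepsilon)$ and*
$$k=m+\big\lceil C_0\,(m^{1/4}L^{3/4}+L)\big\rceil .$$
*For every $N\ge C_0k$ there are a $k$-engineered chain, with no fields and with couplings at most 2, and a time $t\le N/2+C_0N^{1/3}k^{2/3}$, such that $\eta\le\varepsilon/m$ with $e^{i\alpha}=(-i)^{N-1}$.*

We shall prove that $\eta\le Ce^{-p}$, with this bound on $t$, whenever the integer $p$ satisfies
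$$p\ge\log k,\qquad k-m\ge C'k^{1/4}p^{3/4},\qquad N\ge C'k,\tag{7}$$
for a large constant $C'$. To deduce the theorem, take $p=\lceil L\rceil$ plus a large constant. Then use an end section of $m+\lceil C(m^{1/4}p^{3/4}+p)\rceil$ sites, which satisfies (7) and fits within the $k$ sites allowed.

The construction has two tasks. It must make $\varphi\simeq\varphi_*$ on an energy interval, and it must confine all register states to that interval.

### 3.1 The target function

Choose $\delta=4^{-q}$, with $q$ an integer, such that $C_1\sqrt{p/k}\le\delta<4C_1\sqrt{p/k}$. Set $p'=C_2p$ and $\nu=2qp'$. The large integers $C_1,C_2$ are fixed in Appendix A, before $C'$. By (7), $\delta$ is small and $\nu\le Cp/\sqrt\delta\le k/2$.

For an energy scale $a\le1/4$ define
$$a_1=(1+\delta)a,\quad a_2=(1+2\delta)a,\quad a_3=(1+3\delta)a,\quad a_4=(1+4\delta)a,$$
and take $t=(n-1)/\sqrt{4-a_4^2}$. Then $\Phi'(E)\asymp n(a_4^2-E^2)$ for $|E|\le a_4$, and $\Phi(a_2)\asymp na^3$. By continuity we can fix $a$ so that $\Phi(a_2)=\pi(k-\nu)$. It follows that
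$$a\asymp(k/n)^{1/3},\qquad \delta a\,\Phi'(E)\asymp k\delta^2\quad\text{for } a\le|E|\le a_3 .\tag{8}$$
The first relation gives the stated bound on $t$.

The end section should reproduce
$$g_*(E)=\cos\theta-\sin\theta\tan\varphi_*(E).$$
In $(-a_4,a_4)$ this function has symmetrically placed poles $x_b$, with positive residues $\rho_b=2\sin\theta(x_b)/\Phi'(x_b)$. Since $\varphi_*(\pm a_2)\in\pi\mathbb Z$, exactly $k-\nu$ poles lie in $(-a_2,a_2)$.

By concavity of $\Phi'$, each $\rho_b$ with $|x_b|\le a_3$ is at most $1/\pi$ times the distance to the next pole outwards. These residues therefore sum to at most $2a_4/\pi$.

### 3.2 An end section with $k$ sites

Let $d\sigma_0=\pi^{-1}\sqrt{1-x^2/4}\,dx$ be the spectral measure at the end of a semi-infinite wire. We first join the poles of $g_*$ smoothly to $\sigma_0$.

Let $\chi$ be the even function that equals 1 on $[0,a_2]$, equals 0 beyond $a_3$, and equals $1-B\big((x-a_2)/\delta a\big)$ in between. Here $B(u)\propto\int_0^u v^{p-1}(1-v)^{p-1}dv$, normalized so that $B(1)=1$. Set
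$$\mu_0=\sum_b\chi(x_b)\,\rho_b\,\delta_{x_b}+(1-\chi)\,\sigma_0 .$$
Appendix A.1 shows that
$$\Big|\int\frac{d\mu_0(x)}{E-x}-g_*(E)\Big|\le Ce^{-p}\qquad(|E|\le a_1).\tag{9}$$

Next we replace $\sigma$, the part of $\mu_0$ in $|x|>a_2$, by $\nu$ atoms. Let $\zeta_l=a\cos(\pi/2^{l+1})$, which is the largest zero of the Chebyshev polynomial $T_{2^l}(x/a)$, and put
$$\omega(x)=\prod_{l=1}^q(x^2-\zeta_l^2)^{p'} .$$
Take the $\nu$-point Gauss rule of the measure $\sigma/\omega^2$ and multiply its weights by $\omega^2$. This gives an even positive measure $\tilde\sigma$ with
$$\int\frac{R}{\omega^2}\,d\tilde\sigma=\int\frac{R}{\omega^2}\,d\sigma\qquad\text{for all polynomials with }\deg R<2\nu.\tag{10}$$
Because $\nu$ is even, the node polynomial $G$ is an orthogonal polynomial in $x^2$. The nodes thus lie in $a_2<|x|<2$. Appendix A.2 shows that
$$\Big|\int\frac{d(\sigma-\tilde\sigma)(x)}{E-x}\Big|\le Ce^{-p}\qquad(|E|\le a_1).\tag{11}$$

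The end section is defined through (3) by the even measure
$$\mu=\sum_{|x_b|<a_2}\rho_b\,\delta_{x_b}+\tilde\sigma,$$
which has exactly $k$ atoms. Its internal couplings are at most $\|A_k\|<2$. Taking $G$ monic and $R=\omega^2-G^2$ in (10) shows that $\tilde\sigma$ has no more mass than $\sigma$. Hence $j_k^2=\mu(\mathbb R)\le2$.

On $[-a_1,a_1]$ the functions $g$ and $g_*$ have the same poles and, by (9) and (11), differ by at most $Ce^{-p}$. Since $|\sin(\varphi-\varphi_*)|\le|\tan\varphi-\tan\varphi_*|$, Eq. (6) gives
$$\big|e^{-iEt}-(-i)^{N-1}s\big|\le Ce^{-p}\qquad\text{for every eigenvalue with }|E|\le a_1.\tag{12}$$

### 3.3 Confining the energy of the register

Call an atom of $\mu$ *inner* if $|x|\le a$ and *outer* otherwise. Appendix A.3 proves the following interpolation property, with a degree $D\le Cp/\sqrt\delta$.

> For every function $v$ on the outer atoms there is a polynomial $Y$ of degree at most $D$ that equals $v$ there and satisfies $\|Y\|_{\rm in}\le e^{Cp}\|v\|_{\rm out}$.

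The norms are those of $L^2(\mu)$ on the inner and outer atoms.

Let $f$ be a unit vector on the register, and let $d=\lceil C_3p/\sqrt\delta\rceil$ with $C_3$ large. Since $p/\sqrt\delta\asymp k^{1/4}p^{3/4}$, condition (7) ensures $k-m>d+D$.

The vector $f'=T_d(A/a)f$ lives on the first $m+d$ sites, so it equals $T_d(A_k/a)f$. It is orthogonal to $Y(A_k)e_k$ whenever $\deg Y\le D$, because that vector lives on sites $k-D,\dots,k$.

Identify $\mathbb C^k$ with $L^2(\mu)$ by $j_kY(A_k)e_k\mapsto Y$. Then $\|f'\|_{\rm in}\le1$. Choosing $v=f'$ on the outer atoms, orthogonality gives
$$\|f'\|_{\rm out}^2=|\langle Y,f'\rangle_{\rm in}|\le e^{Cp}\|f'\|_{\rm out}.$$
Therefore $\|T_d(A/a)f\|\le2e^{Cp}$, where $C$ does not depend on $C_3$.

On the other hand, $|T_d(E/a)|\ge\frac12e^{d\sqrt\delta}$ for $|E|\ge a_1$. For $C_3$ large, the spectral projector of the full chain thus satisfies
$$\|\mathbf 1_{|E|>a_1}(A)\,f\|\le e^{-p}.\tag{13}$$
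Equations (12) and (13) give $\eta\le Ce^{-p}$, which proves Theorem 1.

The exponent $1/4$ has a simple origin. The margin between $a$ and $a_4$ must hold about $p$ poles, which fixes $\delta\asymp\sqrt{p/k}$. A polynomial needs degree about $p/\sqrt\delta$ to grow by $e^p$ across that margin, and each degree costs one site.

## 4 Optimality of the number of couplings

No other choice of boundary couplings and fields does better at ballistic times.

**Theorem 2.** *There are absolute constants $c_0,C_0>0$ with the following property. Consider a $k$-engineered chain with couplings at most $N$, arbitrary fields on its end sections, and $N\ge10\max(k,m)$. Suppose that $\eta\le\varepsilon$ for some $\alpha$ and some $0<t\le3N/4$, where*
$$e^{-m^{1/5}}\le\varepsilon\le N^{-C_0}.$$
*Then $k\ge m+c_0\,m^{1/4}\log^{3/4}(1/\varepsilon)$.*

In this range of $\varepsilon$, and for $N$ as in Theorem 1, the least possible number of engineered sites is therefore
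$$k=m+\Theta\big(m^{1/4}\log^{3/4}(1/\varepsilon)\big).$$

In this section $L=\log(1/\varepsilon)$ and $r=\lfloor c_*m^{1/4}L^{3/4}\rfloor$, with $c_*$ small. Suppose, for a contradiction, that $k<m+r$. By counting some wire sites as engineered, we may assume $k=m+r$ and $j_k=1$. We still have $t\le n$.

The constant $C_0$ is chosen last. Since $m^{1/5}\ge L\ge C_0\log N$, this makes $L$, $m$ and $r$ large, and it makes any fixed power of $N$ smaller than $e^{cL}$.

### 4.1 Locked energy intervals

Call an eigenvalue $E$ of parity $s$ *good* if $|e^{-iEt}-se^{i\alpha}|\le1/10$. It then lies within $0.11/t$ of a point $(\pi b-\alpha)/t$, with $b$ an integer and $(-1)^b=s$. In particular, good eigenvalues of opposite parity are more than $2.9/t$ apart. Call an interval *locked* if all eigenvalues in it are good.

Solving the eigenvalue equation from the wire towards the register gives
$$\psi_{k-l}=P_l(E)\,\psi_k+Q_l(E)\,\psi_{k+1},\qquad0\le l\le r+1,$$
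with real polynomials of degree at most $r+1$. Put $K=\sum_l(P_l^2+Q_l^2)$. We need three facts.

**(a) An eigenvalue with $K(E)\le e^{L/2}$ is good.**

Let $\psi$ be its unit eigenvector and $v=\|\Pi\psi\|$. Testing (2) on $\Pi\psi$ gives $|e^{-iEt}-se^{i\alpha}|\,v\le\varepsilon$.

The Wronskian identity $j_{m-1}(P_{r+1}Q_r-P_rQ_{r+1})=1$ gives $|\psi_k|+|\psi_{k+1}|\le CN\sqrt K\,v$. In the wire, $|\psi_l|\le CN(|\psi_k|+|\psi_{k+1}|)$. For $|E|\le2$ this holds because solutions grow at most linearly. For $|E|>2$ it holds because $|\psi_l|$ has a cosh or sinh profile about the centre.

Normalization then yields $1\le CN^5K^2v^2$. Hence $|e^{-iEt}-se^{i\alpha}|\le CN^{5/2}e^{-L/2}\le1/10$.

**(b) Bounds at the nodes.**

Call the eigenvalues of $A_k$ the *P-nodes* and those of $A_{k-1}$ the *Q-nodes*. The two sets interlace. For a node $x$, extend its unit eigenvector $u$ by zero and set $\beta=\|(A-x)u\|$.

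At a P-node, $|u_{k-l}|=\beta|P_l(x)|$. At a Q-node, $|u_{k-l}|=\beta|Q_l(x)|$. Thus $\sum_lP_l(x)^2$, respectively $\sum_lQ_l(x)^2$, is at most $\beta^{-2}$. There are two lower bounds on $\beta$.

First, all but $2r$ nodes of each kind have $\|\Pi u\|^2\ge1/2$, since the weights outside the register sum to at most $r$. For these nodes put $f=\Pi u/\|\Pi u\|$. The amplitude $\langle u,e^{-iAt}f\rangle$ has modulus at most $\varepsilon$, and it is within $t\beta$ of $e^{-ixt}\|\Pi u\|$. Hence $\beta\ge1/(2t)$.

Second, if $[x-1/t,\,x+1/t]$ is locked, then $\beta>1/t$. Otherwise the vectors $u\pm Xu$ would produce good eigenvalues of opposite parity at most $2/t$ apart.

**(c) Counting nodes.** *A locked interval $I\subset[-2,2]$ contains at most*
$$\frac1{2\pi}\int_I\Phi'\,dE+O(1)\tag{14}$$
*nodes of each kind, with equality up to $O(1)$ if $I\subset[-1.9,1.9]$. A locked interval contains only $O(1)$ nodes with $|x|\ge2$.*

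Cutting the two bonds $j_k$ changes $A$ by rank four. Up to $O(1)$, the number of eigenvalues of $A$ in $I$ is therefore twice the number of nodes, plus the wire contribution $(n-1)|\Delta\theta|/\pi$.

Consecutive good eigenvalues have labels $b$ that differ by a positive odd integer. There are thus at most $t|I|/\pi+O(1)$ of them, which gives (14).

For the equality, differentiate $\tan\varphi=(\cos\theta-g)/\sin\theta$ and use $g'<0$. This gives $\varphi'\ge-C$ on $[-1.9,1.9]$. The quantity $2\varphi-(n-1)\theta$ then increases at a rate of at least $(n-1)/2-C$. By (4), every subinterval of length $7/n\le7/t$ contains an eigenvalue. Consecutive labels must therefore differ by exactly one.

Finally, let $|E|=2\cosh\kappa$ be an eigenvalue. Keep its eigenvector on the first $k+1$ sites, and continue it to a vector of the opposite parity by exchanging the cosh and sinh profiles in the wire. The eigenvalue equation fails only at sites $k+1$ and $N-k$. The relative residual is at most
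$$\frac{2\sinh\kappa}{\sinh[(n-1)\kappa]}\le\frac2{n-1}<\frac{2.9}t .$$
So there is an eigenvalue of opposite parity within $2/(n-1)$ of $E$, and the two cannot both be good. In a locked interval, such an $E$ must lie within $2/(n-1)$ of an endpoint. This leaves $O(1)$ eigenvalues, and hence $O(1)$ nodes.

### 4.2 Growth of a locked interval

Let $(-w,w)$ be the window where $\Phi'>0$. Since $t\le n$, we have $w<1.8$. Let $\mathcal N$ be the measure $\Phi'\,dE/2\pi$ on this window.

The set $\{\sum_lP_l^2\le4t^2\}$ consists of at most $r+1$ intervals. By (b), it contains all but $2r$ of the P-nodes. By interlacing, it contains all but $O(r)$ of the Q-nodes. Its intersection with $\{\sum_lQ_l^2\le4t^2\}$ therefore consists of $O(r)$ intervals holding $k-O(r)$ Q-nodes.

These intervals are locked by (a). By (c), their total $\mathcal N$-measure is at least $k-O(r)\ge0.9m$. Remove from the window two end intervals of measure $m/4$ each. What remains contains a locked interval $J_0$ with $\mathcal N(J_0)\ge cm/r$.

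Let $x_0$ maximize $\Phi'$ on the closure of $J_0$, and let $R=w-|x_0|$. Then
$$\Phi'(x_0)\,|J_0|\ge cm/r,\qquad\Phi'(x_0)\,R\ge cm.\tag{15}$$
Let $J$ be the maximal locked subinterval of the window that contains $J_0$, and let $\ell$ be its length. We show that $J$ can always be enlarged.

Set $\Lambda=\lfloor c_1L\rfloor$, with $c_1$ small, and now put $\delta=(\Lambda/r)^2$, which is small. Consider $x\in J$ at distance $d\ge c_2\delta\ell/4$ from the ends of $J$, where $c_2$ is the constant of Appendix B. There are two cases.

- If $\ell\le R/2$, concavity gives $\Phi'(x)\ge\Phi'(x_0)/2$. By (15), $\Phi'(x)\sqrt{d\ell}\ge cm\Lambda/r^2$.
- If $\ell>R/2$, concavity gives $\Phi'(x)\ge\Phi'(x_0)\,d/\ell$. By (15), $\Phi'(x)\sqrt{d\ell}\ge cm\Lambda^3/r^3$.

We have $r^4\le c_*^4mL^3$, and also $r^3\le c_*^3mL$ because $L\le m^{1/5}$. In both cases, therefore,
$$\Phi'(x)\ge\frac{C_*\,r}{\sqrt{d\ell}},\tag{16}$$
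where $C_*$ can be made as large as we wish by decreasing $c_*$.

By (c) and (16), nodes of both kinds are dense enough in $J$ to satisfy the hypothesis of Appendix B, after rescaling $J$ to $[-1,1]$. Since $\Phi'\le t$, the nodes used can be taken farther than $1/t$ from the ends of $J$. By (b), $|P_l|\le t$ at these P-nodes and $|Q_l|\le t$ at these Q-nodes.

Appendix B now gives
$$K\le(2r+4)\,t^2e^{C\Lambda}\le e^{L/2}$$
on $J$ enlarged by $\delta\ell/2$ on each side, provided that $c_1$ is small. By (a), the enlarged interval is locked. Maximality forces $J$ to be the whole window, so $[w,(1+\delta)w]$ is locked as well.

On this last interval, concavity gives $\Phi'(x)\le-\Phi'(0)(x-w)/w$. Moreover $w\Phi'(0)\ge cm$. The number of nodes in (14) is then at most $-cm\delta^2+O(1)$. This is negative, because $m\delta^2=m\Lambda^4/r^4\ge cL$. The contradiction proves Theorem 2.

## 5 Transmission at any temperature

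We say that a protocol has *error $\varepsilon$* if the following holds for every initial state of the whole chain and of an external reference system. The final state of the receiver's qubits and the reference differs by at most $\varepsilon$, in trace norm, from the initial state of the sender's qubits and the reference. Thermal states of any temperature are a special case.

Equivalently, $\|B(t)-B_0\|\le\varepsilon\|B\|$ for every observable $B$ of receiver and reference, where $B_0$ is the corresponding observable of sender and reference.

Appendix C provides the link with (2). If $O(m)$ fermionic modes follow their ideal evolution with error $\eta$, then every operator built from these modes and the reference satisfies
$$\|B(t)-B_0\|\le Cm\eta\,\|B\|.\tag{17}$$

### 5.1 XX case

**Corollary 1.** *For $N\ge Ck$, an XX chain with $k=m+O(m^{1/4}L^{3/4}+L)$ tuned couplings per end transmits $m$ qubits with error $\varepsilon$ in time $N/2+O(N^{1/3}k^{2/3})$. Each party needs only $m$ CNOT gates and, for odd $N$, fixed phase gates. No spin has to be initialized.*

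Apply Theorem 1 to a register of $m+1$ sites, with $\varepsilon$ reduced by a constant factor. The ideal evolution is $c_{N+1-l}\mapsto(-i)^{N-1}c_l$.

The parity-preserving operators of the receiver's register are even polynomials in these modes. They are generated by $\sigma^z$ and by the nearest-neighbour products $\sigma^+\sigma^-$, $\sigma^+\sigma^+$ and their adjoints. The ideal evolution maps each generator to its mirror image, with an extra sign $(-1)^N$ for $\sigma^+\sigma^+$ and its adjoint. The gate $\mathrm{diag}(1,i)$ on each spin removes this sign.

The sender applies a CNOT from each data qubit to spin $m+1$, and the receiver applies the mirror image of this circuit. The circuit maps $\sigma^z_{m+1}$ to the parity of the register. It therefore maps every observable of the data qubits to a parity-preserving one, and (17) applies.

This is the parity encoding of [11]. For $m=1$ it uses two spins per end, as in [10], and the limiting fidelity of $89.7\%$ is replaced by $1-O(\varepsilon)$.

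### 5.2 Ising case

The encoding can be dropped altogether. Following [3], consider
$$H=\frac12\sum_{b=1}^{2N+1}j_b\tau_b,\qquad(\tau_1,\tau_2,\dots)=(\sigma^x_1,\ \sigma^z_1,\ \sigma^x_1\sigma^x_2,\ \sigma^z_2,\ \dots,\ \sigma^z_N,\ \sigma^x_N).\tag{18}$$
Where $j_b=1$, this is the critical transverse-field Ising chain.

**Corollary 2.** *For $N\ge Ck$, tuning $k=2m+O(m^{1/4}L^{3/4}+L)$ terms of (18) at each end exchanges the first and last $m$ qubits, in mirror order, with error $\varepsilon$ in time $N+O(N^{1/3}k^{2/3})$. No gates, measurements or initialization are used. Among mirror-symmetric chains (18), the excess over $2m$ is of optimal order in the range of Theorem 2.*

Add auxiliary spins $0$ and $N+1$, and replace the two boundary fields by $\sigma^x_0\sigma^x_1$ and $\sigma^x_N\sigma^x_{N+1}$. The conserved sector $\sigma^x_0=\sigma^x_{N+1}=1$ reproduces (18).

The recursion $\gamma_1=\sigma^y_0$, $\gamma_{b+1}=-i\gamma_b\tau_b$ defines $2N+2$ Majorana operators with $\tau_b=i\gamma_b\gamma_{b+1}$. They obey $\dot\gamma_b=j_b\gamma_{b+1}-j_{b-1}\gamma_{b-1}$. Hence the vector with components $i^b\gamma_b$ evolves by $e^{-iAt}$, where $A$ has couplings $j_b$ and zero diagonal.

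Apply Theorem 1 with length $2N+2$ and register size $2m+1$. The ideal evolution is
$$\gamma_b\mapsto(-1)^{b+1}\gamma_{2N+3-b},\qquad\text{so that}\qquad\tau_b\mapsto\tau_{2N+2-b}.$$
This is the spatial reflection. The operators $\tau_1,\dots,\tau_{2m}$ generate all operators of the first $m$ qubits. Applying (17) to both ends at once proves the first part of the corollary.

Conversely, Appendix C shows that error $\varepsilon$ for (18) implies $\eta\le C\varepsilon$. Theorem 2, applied to the Majorana chain, then gives the optimality statement.

## 6 Towards implementations

The couplings are obtained from one Gauss rule and one tridiagonalization, with no search over parameters.

Two tolerances follow directly from the construction. By (13), a shift $\Delta t$ of the reading time adds at most $a_1|\Delta t|+2e^{-p}$ to $\eta$. The reading window therefore grows as $(N/k)^{1/3}$. A static perturbation $\Delta A$ adds at most $t\|\Delta A\|$ to $\eta$, by Duhamel's formula.

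We have not optimized the constants and we report no numerical results. For a single qubit at moderate accuracy, the optimized couplings of [9,10] remain the practical choice.

## 7 Concluding remarks

A uniform chain with static engineered ends can carry an entire register ballistically, with any prescribed accuracy and from any initial state. The number of tuned couplings is independent of the distance. It exceeds the register size by $O(m^{1/4}L^{3/4}+L)$, and the exponents $1/4$ and $3/4$ cannot be lowered.

The converse is proved for mirror-symmetric chains, times up to $3N/4$, and errors between $e^{-m^{1/5}}$ and $N^{-C}$. We have not extended it to a fixed error with $N\to\infty$. Non-critical Ising and general XY wires are also not covered here.

## Appendix A Estimates for the construction

We use three classical bounds. If a polynomial of degree $d$ is bounded by 1 on $[-1,1]$, then its derivative there is at most $d^2$ (Markov) and at most $d/\sqrt{1-x^2}$ (Bernstein). Outside that interval, on the real line, it is bounded by $|T_d|$.

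Since $p\ge\log k$, powers of $k$ and $1/\delta$ can be absorbed into $e^{Cp}$.

### A.1 The smooth junction

For $z=x+iy$ with $|x|\le a_3$ we have $|4-z^2|\ge4-x^2$. Hence $\mathrm{Re}\,\Phi'(z)\ge\Phi'(x)$, and
$$\mathrm{Im}\,\Phi(z)\ge y\,\Phi'(x)\qquad(y>0).$$

In the upper half-plane the Stieltjes transform of $\sigma_0$ is $\cos\theta-i\sin\theta$. Subtracting it from $g_*$ leaves
$$\Delta(z)=-\sin\theta\,(\tan\varphi_*-i),\qquad|\Delta(z)|\le\frac{C(1+y)}{e^{y\Phi'(x)}-1}.$$
Extend $\Delta$ to $y<0$ by conjugation. Its jump $[\Delta(x-i0)-\Delta(x+i0)]/2\pi i$ is the signed measure $\sum_b\rho_b\delta_{x_b}-\sigma_0$.

Take $E$ in the upper half-plane with $|\mathrm{Re}\,E|<a_2$, and integrate $\chi(x)/(E-x)$ against this jump. The result is the Stieltjes transform of $\mu_0-\sigma_0$.

On each of the three intervals where $\chi$ is a nonzero polynomial, move the two contours vertically to infinity. The residue at $z=E$ gives $\Delta(E)$. The difference in (9) therefore equals a sum of integrals over the eight vertical half-lines starting at $\pm a_2$ and $\pm a_3$. This sum continues analytically to real $E$.

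On these half-lines write $|y|=\delta a\,u$. The adjacent polynomial pieces of $\chi$ differ by at most $|B(iu)|\le[4u(1+u)]^p$. For real $|E|\le a_1$ we have $|E-z|\ge\delta a$.

Let $\kappa=\delta a\,\Phi'(a_3)$. By (8), we can fix $C_1$ so that $\kappa\ge50p$. Using $e^{\kappa u}-1\ge\kappa u\,e^{\kappa u/2}$ and $(1+u)^{p+1}\le e^{\kappa u/4}$, the difference in (9) is at most
$$C\int_0^\infty\frac{(4u)^p(1+u)^{p+1}}{e^{\kappa u}-1}\,du\le C\Big(\frac{16p}\kappa\Big)^p\le Ce^{-p}.$$

### A.2 The quadrature error

Apply (10) to the function
$$\frac1{E-x}\Big[1-\frac{\omega(E)^2G(x)^2}{G(E)^2\omega(x)^2}\Big].$$
It is of the admitted form, and it equals $1/(E-x)$ at the nodes. Since $\sigma$ is even, the left side of (11) equals
$$|E|\,\frac{\omega(E)^2}{G(E)^2}\int\frac{G^2}{\omega^2}\,\frac{d\sigma}{x^2-E^2}.$$

Any even polynomial of degree at most $\nu$ that agrees with $G$ at $E$ has the form $G+(x^2-E^2)R$, with $\deg R\le\nu-2$. By orthogonality, substituting it for $G$ can only increase the integral. We may therefore replace $G/\omega$ by
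$$Z(x)=\prod_{l=1}^q\Big(\frac{x^2-a_2^2-b_l}{x^2-a_2^2+b_l}\Big)^{p'},\qquad b_l=a_2^2-\zeta_l^2\asymp4^{-l}a^2 .$$

On the support of $\sigma$ we have $|Z|\le1$. For $|E|\le a_1$, every factor of $Z(E)$ has modulus at least 1. Moreover $a_2^2-E^2\asymp b_l$ for some $l$, so $|Z(E)|\ge e^{cp'}$.

By (8), the atoms of $\sigma$ have total mass $O(\delta a)$. Its continuous part has density at most $1/\pi$. Hence $\int|E|\,d\sigma/(x^2-E^2)\le C/\delta$. The error is at most $C\delta^{-1}e^{-2cp'}$, which gives (11) for $C_2$ large.

### A.3 Interpolation on the outer atoms

Divide energies and measures by $a$, so that $a=1$, and normalize $\|v\|_{\rm out}=1$.

The outer atoms are the Gauss nodes together with the poles $\pm\xi_1,\dots,\pm\xi_M$, where $1<\xi_1<\dots<\xi_M<a_2$. By (8), $M\asymp k\delta^2\asymp p$. The weights of these poles, their spacings, and $a_2-\xi_M$ are all $\asymp\delta/M$. Define
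$$S(x)=\prod_{b=1}^M\frac{x^2-\xi_b^2}{x^2-\zeta_q^2},\qquad T(x)=T_{2^q}(x)^M\prod_{l=1}^qT_{2^l}(x)^{p'}.$$

The spacings, together with $M!\ge(M/e)^M$ and $(b-1)!\,(M-b)!\ge2^{1-M}(M-1)!$, give
$$e^{-Cp}\le S(x)\le1\quad(|x|\ge a_2),\qquad|S'(\pm\xi_b)|\ge e^{-Cp}.$$
Also $\deg T\le Cp/\sqrt\delta$, and $|T|\ge1$ for $|x|\ge1$.

We first interpolate $u=v/T$ by a rational function. Put
$$F_1(x)=\sum_{\xi=\pm\xi_b}\frac{u(\xi)\,S(x)}{S'(\xi)\,(x-\xi)}.$$
Then $|F_1(x)|\le e^{Cp}/|x|$ for $|x|\ge a_2$. The function $1/(x^2-\zeta_1^2)\ge x^{-2}$ has a bounded $\sigma$-integral and, by (10), the same $\tilde\sigma$-integral. So $F_1$ has norm at most $e^{Cp}$ in both $L^2(\sigma)$ and $L^2(\tilde\sigma)$.

Let $F_2=R/\omega$, with $\deg R<\nu$, interpolate $(u-F_1)/S$ at the Gauss nodes. By (10),
$$\|F_2\|_{L^2(\sigma)}=\|F_2\|_{L^2(\tilde\sigma)}\le e^{Cp}.$$

The function $F=F_1+SF_2$ equals $u$ on all outer atoms and has $\|F\|_{L^2(\sigma)}\le e^{Cp}$. It vanishes at infinity. Its poles lie at $\pm\zeta_l$, with order at most $p_l$, where $p_l=p'$ for $l<q$ and $p_q=p'+M$. Therefore $Y=TF$ is a polynomial of degree less than $\deg T$, and it equals $v$ on the outer atoms.

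It remains to bound $Y$ on $[-1,1]$. Write $F(x)=F_+(y)+xF_-(y)$ with $y=x^2$. The density of $\sigma$ is bounded below on $a_3\le|x|\le3$. Hence $F_\pm$ have $L^2$ norm at most $e^{Cp}$ on $I=[a_3^2,9]$.

Let $\mathcal G$ be the Green function of the complement of $I$, and $\lambda_y$ the harmonic measure at $y$. Subharmonicity gives
$$\log|F_\pm(y)|\le\int_I\log|F_\pm|\,d\lambda_y+\sum_lp_l\,\mathcal G(y,\zeta_l^2).$$
For $0\le y\le1$, the density of $\lambda_y$ is at most $C/\delta$ times the arcsine density of $I$, which belongs to $L^{4/3}$. By Jensen's and Hölder's inequalities, the first term is at most $2\log\int|F_\pm|^{1/2}d\lambda_y\le Cp$.

For the second term put $z=(a_3^2-y)/(9-y)$, and let $z_l\asymp4^{-l}$ be its value at $y=\zeta_l^2$. Then
$$\mathcal G(y,\zeta_l^2)=\log\Big|\frac{\sqrt z+\sqrt{z_l}}{\sqrt z-\sqrt{z_l}}\Big|.$$
The values with $z/z_l\notin[1/4,4]$ are dominated by geometric series and sum to $O(1)$.

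Only $O(1)$ indices remain, and for each of them $e^{\mathcal G}\le C4^{-l}/|y-\zeta_l^2|$. These singularities are cancelled by $T$, because Markov's inequality gives $|T_{2^l}(x)|\le C4^l|x^2-\zeta_l^2|$.

Thus $|Y|\le e^{Cp}$ on $[-1,1]$. The inner atoms have total mass $O(1)$, so $\|Y\|_{\rm in}\le e^{Cp}$.

## Appendix B Polynomials bounded on a dense set

Let $\Lambda\ge1$ be an integer, with $\delta=(\Lambda/r)^2$ small, and put $d(x)=1-|x|$. There are absolute constants $c_2,c_3>0$ for which the following holds.

> Let $Y$ have degree at most $r+1$. Suppose that every $x$ with $d(x)\ge c_2\delta$ lies within $c_3\sqrt{d(x)}/r$ of a point where $|Y|\le1$. Then $|Y|\le e^{C\Lambda}$ on $[-1-\delta,1+\delta]$.

Let $D=\lceil r/\Lambda\rceil$ and $\Omega=1-(U_{D-1}/D)^2$, where $U_{D-1}$ is the Chebyshev polynomial of the second kind. On $[-1,1]$ we have $0\le\Omega\le1$. Markov's inequality gives $\Omega\le Cd(x)/\delta$. The bound $|U_{D-1}|\le(1-x^2)^{-1/2}$ gives $\Omega\ge3/4$ for $d(x)\ge4\delta$.

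The polynomial $W=Y\Omega^\Lambda$ has degree at most $6r$. Let $W_0$ be its maximum modulus on $[-1,1]$, which we may assume is nonzero. Then $|Y|\le(4/3)^\Lambda W_0$ on $|x|\le1-4\delta$. The Chebyshev growth bound extends this to
$$|Y|\le e^{C\Lambda}W_0\qquad\text{on }|x|\le1+\delta.$$

If $0\le d(x)<c_2\delta$, it follows that $|W(x)|\le(Cc_2)^\Lambda e^{C\Lambda}W_0<W_0$ for $c_2$ small. The maximum is therefore attained at a point $x_*$ with $d(x_*)\ge c_2\delta$.

For $c_3$ small, the point $x'$ supplied by the hypothesis lies within $d(x_*)/2$ of $x_*$. Bernstein's inequality gives $|W(x')|\ge(1-9c_3)W_0\ge W_0/2$. Since $|W(x')|\le1$, we conclude that $W_0\le2$.

## Appendix C From modes to spins

Write $\gamma(u)=\sum_bu_b\gamma_b$ for real $u$. Let the true and ideal evolutions be $\gamma(u)\mapsto\gamma(Ru)$ and $\gamma(u)\mapsto\gamma(R_0u)$, with $R$ and $R_0$ orthogonal. Suppose that $\|(R-R_0)u\|\le\eta\|u\|$ on a subspace $V$ of dimension $O(m)$. We may assume $\eta\le1/10$.

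Let $P$ and $P'$ project onto $R_0V$ and $RV$, and set
$$S=RR_0^{-1}P+(1-P')(1-P).$$
Then $\|S-1\|\le2\eta$ and $S^TS=P+(1-P)(1-P')(1-P)$. The orthogonal polar factor of $S$ therefore maps $R_0u$ to $Ru$ for $u\in V$. It is within $4\eta$ of the identity, and it is trivial on $(R_0V+RV)^\perp$. This is a variant of the direct rotation of [20].

The logarithm of the polar factor is real and antisymmetric, with rank $O(m)$ and norm $O(\eta)$. The corresponding quadratic fermionic operator has norm $O(m\eta)$. It generates a unitary $\Gamma$ with $\|\Gamma-1\|\le Cm\eta$ and $\gamma(Ru)=\Gamma^\dagger\gamma(R_0u)\Gamma$ for $u\in V$. Hence $B(t)=\Gamma^\dagger B_0\Gamma$ for every $B$ built from these modes and the reference, which proves (17).

For the converse, suppose that (18) has error $\varepsilon$. Let $V$ be spanned by the last $2m+1$ Majorana modes. For orthonormal $u,u'\in V$, the operator $i\gamma(u)\gamma(u')$ is an observable of the receiver, of norm one.

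Distinct products $\gamma_b\gamma_{b'}\propto\tau_b\cdots\tau_{b'-1}$ are distinct Pauli strings for $N\ge2$. Comparing normalized Hilbert–Schmidt norms therefore gives
$$\|Ru\wedge Ru'-R_0u\wedge R_0u'\|\le\varepsilon .$$
So $R_0^{-1}Ru$ lies within $C\varepsilon$ of the plane spanned by $u$ and $u'$.

Since $\dim V\ge3$, we can use two orthogonal choices of $u'$. It follows that $R_0^{-1}Ru$ lies within $C\varepsilon$ of $\pm u$. The sign is constant on the unit sphere of $V$, by continuity. Absorbing it into $\alpha$ gives $\eta\le C\varepsilon$.
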